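\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Hearing the curvature of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every odd dimension, a real-analytic manifold which is
isospectral to a lens space of odd order has constant curvature, under an
arithmetic condition on the weights which almost all lens spaces satisfy.
We also prove that, for most weights, finitely many equivariant eigenvalues
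single out a weighted projective space among all circle quotients of the
same dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An odd-dimensional spherical space form is a quotient
\[
S^n/\Gamma,\qquad n=2d-1\ge 3,
\]
of the unit sphere in $\CC^d$ by a finite group $\Gamma\subset O(2d)$ acting
freely. The basic examples are the lens spaces $L(q;N_1,\ldots,N_d)$, for which
$\Gamma$ is the subgroup of order $q$ of the circle acting by
\begin{equation}\label{eq:action}
(z_1,\ldots,z_d)\mapsto(e^{iN_1t}z_1,\ldots,e^{iN_dt}z_d),
\end{equation}
the weights $N_j$ being prime to $q$. Dividing by the whole circle gives a
weighted projective space.

Guillemin, Uribe and Wang \cite{GUW}, taking up a question of Abreu, Dryden,
Freitas and Godinho \cite{ADFG}, used the wave trace to recover the weights of
many weighted projective spaces from the spectrum. For space forms, results of
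this kind go back to Ikeda \cite{Ik}. In \cite{GUW} and in Ikeda's comparison
of space forms, the unknown space is assumed to be a quotient of the round
sphere. Behind these results lies an older question: {\em Can one hear that it
is such a quotient?} Throughout this paper ``spectrum'' means the spectrum of
the nonnegative Laplacian $\Delta$ on functions.

Tanno \cite{Ta} showed that the heat invariants detect constant positive
curvature in dimensions at most six. From dimension seven on, the relevant
quadratic expression in the curvature is indefinite, and the question is open
even for the sphere. The wave group gives other information: a manifold
isospectral to $S^n/\Gamma$ has periodic geodesic flow (compare \cite{Ze}).
For fundamental groups of {\em even} order one can then use a theorem of Lin
and Schmidt \cite{LS}, which says that in dimensions at least four periodicity
forces constant curvature on such a quotient of a sphere. Liu, Xu and Zhi
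\cite{LXZ} prove in this way that $\RR P^n$ is spectrally determined, and they
describe a theorem of Nifa on space forms of even order. No analogue of the
theorem of Lin and Schmidt is known for non-trivial groups of odd order, and
on the sphere itself there is an infinite-dimensional family of metrics with
periodic flow \cite{Be}. As far as we know, constant curvature has not been
shown to be audible for any space form of odd order and dimension at least
seven, even among real-analytic manifolds.

Here we treat the case of odd order. Call $\Gamma$ {\em non-resonant} if it has
a subgroup of prime power order which leaves no non-zero cubic form on
$\RR^{n+1}$ invariant. For a lens space this means that, for some prime power
$Q$ dividing $q$,
\begin{equation}\label{eq:nonres}
N_i\pm N_j\pm N_k\not\equiv0 \pmod Q\qquad\text{for all }i,j,k.
\end{equation}
Our main result, Theorem \ref{thm:main}, is that {\em if $\Gamma$ is
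non-resonant and of odd order, then every closed real-analytic Riemannian
manifold isospectral to $S^n/\Gamma$ has constant curvature one.} Nothing is
assumed about the topology, curvature or symmetry of the unknown manifold. In
each dimension the theorem covers a proportion of the lens spaces of odd order
$q$ which tends to one as $q\to\infty$. It implies that $L(q;1,\ldots,1)$ is
determined up to isometry among real-analytic manifolds for every odd $q\ge5$.
It does not cover the sphere itself.

The proof has three ingredients. The first is a sharp inequality between two
eigenvalues, valid on every closed manifold, whose case of equality
characterizes the round sphere. It applies when the triple products of the
first eigenfunctions vanish. The second is an analytic continuation of twisted
wave traces, which shows that the universal cover of the unknown manifold is
isospectral to $S^n$. The third is a count of the exceptional closed geodesics
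by Smith theory. This identifies the action of a Sylow subgroup of the
fundamental group on the first eigenfunctions of the cover, and shows that
their triple products do vanish.

The inequality is proved in \S\ref{sec:products}. We study the geodesics of the
cover in \S\ref{sec:geodesics}, its wave trace in \S\ref{sec:wave} and its first
eigenspace in \S\ref{sec:action}. The inverse spectral results, including one
for weighted projective spaces which needs no analyticity, are in
\S\ref{sec:results}.

\section{Products of eigenfunctions}\label{sec:products}

The identity used in this section is a sum rule of the type exploited by
Bonifacio and Hinterbichler \cite{BH}. They found that round spheres maximize
the ratio of the first two distinct non-zero eigenvalues among certain Einstein
manifolds with a $\ZZ_2$ symmetry. By summing over a whole eigenspace we obtain
a bound in terms of the multiplicity, with no hypothesis on the curvature.

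\begin{theorem}\label{thm:gap}
Let $Y$ be a closed connected Riemannian manifold, and let $E$ be a space of
real eigenfunctions with eigenvalue $\lambda>0$, of dimension $m\ge3$. Suppose
that the product of any two elements of $E$ is orthogonal to all eigenfunctions
with eigenvalue in $(0,\mu)$. Then
\[
\mu\le\frac{2m}{m-1}\,\lambda .
\]
If $\lambda=m-1$, $\mu=2m$ and $\dim Y=m-1$, then $Y$ is isometric to the unit
sphere $S^{m-1}$.
\end{theorem}

\begin{proof}
We integrate with respect to the Riemannian measure, normalized to have mass
one. Choose a basis $f_1,\ldots,f_m$ of $E$ with $\int f_af_b=\delta_{ab}/m$,
and put $F=(f_1,\ldots,f_m)$ and $u=|F|^2$. Then $\int u=1$ and
\[
\sum_{a,b}|\nabla(f_af_b)|^2=2u\,|dF|^2+\tfrac12|\nabla u|^2,\qquad
|dF|^2=\lambda u-\tfrac12\Delta u .
\]
Integrating by parts,
\begin{equation}\label{eq:sumrule}
\sum_{a,b}\int|\nabla(f_af_b)|^2=2\lambda\int u^2-\frac12\int|\nabla u|^2 .
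\end{equation}
By hypothesis $f_af_b-\delta_{ab}/m$ involves only eigenvalues $\ge\mu$. The
left side of (\ref{eq:sumrule}) is therefore at least
\begin{equation}\label{eq:lower}
\mu\sum_{a,b}\int\Big(f_af_b-\frac{\delta_{ab}}m\Big)^2
=\mu\Big(\int u^2-\frac1m\Big).
\end{equation}
Since $\int u^2=1+\int(u-1)^2$, we get
\begin{equation}\label{eq:deficit}
(\mu-2\lambda)\int(u-1)^2+\frac12\int|\nabla u|^2
\le2\lambda-\frac{m-1}m\,\mu .
\end{equation}
Suppose $\mu\ge2m\lambda/(m-1)$. Then the left side of (\ref{eq:deficit}) is
nonnegative and the right side is nonpositive, so both vanish. This proves the
inequality. It also shows that, in the case of equality, $u\equiv1$ and the
bound (\ref{eq:lower}) is attained, so that
$\Delta(f_af_b)=\mu(f_af_b-\delta_{ab}/m)$. For $\lambda=m-1$ and $\mu=2m$ this
reads
\[
\langle\nabla f_a,\nabla f_b\rangle=\delta_{ab}-f_af_b .
\]
Thus $F$ maps $Y$ to $S^{m-1}$, and $dF\,(dF)^*$ is the orthogonal projection
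onto the tangent space of the sphere. In other words $F$ is a Riemannian
submersion. If $\dim Y=m-1$ it is a Riemannian covering, and hence an isometry,
because $S^{m-1}$ is simply connected.
\end{proof}

The eigenvalues of $S^n$ are $k(k+n-1)$, $k\ge0$. The first two positive ones
are $n$, with multiplicity $n+1$, and $2(n+1)$. Hence:

\begin{corollary}\label{cor:cubic}
Let $Y$ be isospectral to $S^n$, $n\ge2$. If $\int f_1f_2f_3=0$ for all
eigenfunctions $f_1,f_2,f_3$ with eigenvalue $n$, then $Y$ is isometric to
$S^n$.
\end{corollary}

\section{Geodesics on the universal cover}\label{sec:geodesics}

From now until the end of \S\ref{sec:action}, $n=2r+1\ge5$, the group $\Gamma$
has odd order, and $M$ is a closed real-analytic Riemannian manifold
isospectral to $S^n/\Gamma$. In particular $M$ is connected and of dimension
$n$. On $M$ and on its covers we write
\[
A=\sqrt{\Delta+r^2},
\]
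and we let $\Phi_t$ be the geodesic flow on the unit tangent bundle. The
eigenvalues of $A$ on $M$ are integers $k+r$, $k\ge0$. By Molien's formula (see
\cite{Ik}),
\begin{equation}\label{eq:molien}
\trace_M z^{A}=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}R^0_\gamma(z),\qquad
R^0_\gamma(z)=\frac{z^r(1-z^2)}{\det(1-z\gamma)} .
\end{equation}
The function $R^0_1$ has a pole of order $n$ at $z=1$. If $\gamma\ne1$ its
eigenvalues are not real, so the poles of $R^0_\gamma$ have order at most
$r+1<n$. It follows that every sufficiently large integer is an eigenvalue of
$A$ on $M$.

\subsection{Periodicity of the flow}\label{sec:periodic}

Since $e^{2\pi iA}=I$ on $M$, Egorov's theorem shows that $\Phi_{2\pi}$ is the
identity. Let $X$ be the universal cover of $M$, and let $\Pi$ be the group of
deck transformations. We use three known facts about a closed manifold of odd
dimension $n\ge5$ all of whose geodesics are closed.

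\begin{enumerate}
\item Its universal cover is homeomorphic to $S^n$
(Bott--Samelson--McCleary; see \cite[Theorem 1.1]{ALR}). In particular $\Pi$ is
finite.
\item If the cover has an isometric involution without fixed points, then it is
a round sphere (\cite{LS}; see also \cite[Theorem A]{ALR}).
\item All prime closed geodesics of the cover have the same length
\cite[Theorem A]{RW}.
\end{enumerate}

If $|\Pi|$ is even, then $M$ has constant curvature by (2). The constant is
one, since the volume and the total scalar curvature are spectral invariants.
This is the conclusion we are after, so {\em we assume from now on that $|\Pi|$
is odd.}

\begin{lemma}\label{lem:zoll}
The geodesic flow is a free action of $\RR/2\pi\ZZ$ on the unit tangent bundle
$SX$.
\end{lemma}

\begin{proof}
On $SX$ the map $\Phi_{2\pi}$ covers the identity of $SM$, so it is given by an
element $c\in\Pi$. The map $v\mapsto-v$ commutes with $c$ and conjugates
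$\Phi_t$ to $\Phi_{-t}$. Thus $c^2=1$, and so $c=1$. By (3), all prime geodesics
of $X$ have length $2\pi/j$ for one positive integer $j$. The eigenvalues of $A$
on $X$ are then asymptotic to an arithmetic progression of step $j$ (see
\cite{CV1}). They include all large integers, so $j=1$.
\end{proof}

\subsection{Exceptional geodesics}

By Lemma \ref{lem:zoll} the space $\G=SX/\Phi$ of oriented geodesics is a closed
symplectic manifold of dimension $2n-2$, and $\Pi$ acts on it symplectically.
For $g\ne1$, the fixed point set $\G^g$ consists of geodesics which project to
exceptional (shorter) closed geodesics of $M$. Each component $C$ of $\G^g$ is a
closed symplectic submanifold, and there is a $T\in\RR/2\pi\ZZ$ such that
$gv=\Phi_Tv$ for all $v\in SX$ lying over $C$. We put
\[
\zeta_C=e^{iT},\qquad m_C=\tfrac12\dim C+1 .
\]
Since both $\Pi$ and the circle act freely on $SX$, {\em the root of unity
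$\zeta_C$ has the same order as $g$.} Reversing orientations takes $C$ to a
component of the same dimension, with $\zeta_C$ replaced by
$\overline{\zeta_C}$.

Let $p$ be a prime, and let $b(\cdot)$ denote the sum of the Betti numbers with
coefficients in $\ZZ_p$. The powers of the symplectic class are non-zero in real
cohomology, so
\begin{equation}\label{eq:symp}
m_C\le b(C).
\end{equation}
We also recall the Smith inequality \cite[Ch.~III]{Br}: if $g$ has order a power
of $p$ and acts smoothly on a closed manifold $Z$, then
\begin{equation}\label{eq:smith}
b(Z^g)\le b(Z).
\end{equation}
The next bound is standard.

\begin{lemma}\label{lem:betti}
$b(\G)\le n+1$.
\end{lemma}

\begin{proof}
Since $SX$ is an $S^{n-1}$-bundle over a topological $n$-sphere,
$H^j(SX;\ZZ_p)$ vanishes for $0<j<n-1$ and has dimension at most one for
$j=n-1$. Consider the Gysin sequence
\[
H^{j-2}(\G;\ZZ_p)\to H^j(\G;\ZZ_p)\to H^j(SX;\ZZ_p).
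\]
It shows that the Betti numbers of $\G$ in degrees $j<n-1$ are zero for $j$ odd
and at most one for $j$ even, and that the one in degree $n-1$ is at most two.
By Poincar\'e duality, $b(\G)\le 2r+2$.
\end{proof}

\section{The wave trace for the universal cover}\label{sec:wave}

The spectrum of $M$ is the part of the spectrum of $X$ which belongs to
$\Pi$-invariant functions. In this section we recover the rest. The idea of
separating the contributions of different deck transformations by analytic
continuation and finite speed of propagation is due to Eskin, Ralston and
Trubowitz \cite{ERT}, who used it for periodic potentials on $\RR^n$.

Let $\varphi_j$ be a real orthonormal basis of $L^2(X)$ with
$A\varphi_j=\alpha_j\varphi_j$, and let $\ell_j\ge r$ be the integer with
$\ell_j-\frac12\le\alpha_j<\ell_j+\frac12$.

\subsection{The width of the clusters}

\begin{lemma}\label{lem:thin}
There are constants $B,c>0$ with $|\alpha_j-\ell_j|\le Be^{-c\alpha_j}$ for all
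$j$.
\end{lemma}

\begin{proof}
Let $U(t,x,y)$ be the Schwartz kernel of $\cos tA$ on $X$. It is supported in
$\{\dist(x,y)\le|t|\}$, and it is annihilated by both
$\partial_t^2+\Delta_x+r^2$ and $\partial_t^2+\Delta_y+r^2$. These operators
have analytic coefficients. By the theorems on microlocal regularity and
propagation of analytic singularities \cite[\S8.6]{Ho}, the analytic wave front
set of $U$ lies in $\{\tau^2=|\xi|^2=|\eta|^2\}$ and is invariant under the
bicharacteristic flow of the first operator. This flow fixes $y$ and moves $x$
along a geodesic, with unit speed in $t$. Following it back to $t=0$, where the
support of $U$ lies in the diagonal, we see that $U$ is analytic near $(t,x,y)$
unless $x$ and $y$ are joined by a geodesic of length $|t|$.

By Lemma \ref{lem:zoll}, the kernel $K(x,y)$ of $\cos2\pi A-I$ is therefore
analytic off the diagonal. This operator commutes with $\Pi$ and vanishes on
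$\Pi$-invariant functions, so
\[
K(x,y)=-\sum_{g\ne1}K(gx,y).
\]
Since $\Pi$ acts freely, the right side is analytic near the diagonal. Thus $K$
is analytic on all of $X\times X$, and Cauchy's estimates give a constant $B_1$
such that
\[
\alpha_j^{2N}\,|\cos2\pi\alpha_j-1|\le\|(\Delta_x+r^2)^NK\|_{L^2}
\le B_1^{N+1}(2N)!
\]
for all $j$ and $N$. The lemma follows on taking $N$ to be the integer part of a
small multiple of $\alpha_j$.
\end{proof}

\subsection{The generating functions}

Let $E_k$ be the span of the $\varphi_j$ with $\ell_j=k+r$. It is a real
representation of $\Pi$. Let $\chi_k$ be its character, and put
\[
R_g(z)=\sum_{k\ge0}\chi_k(g)\,z^{k+r},\qquad |z|<1 .
\]

\begin{lemma}\label{lem:rational}
For each $g\in\Pi$ the function $R_g$ is rational. Its poles in $\CC$ are among
the numbers $\zeta_C$, where $C$ runs over the components of $\G^g$. The order
of the pole at $\zeta$ is at most
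\[
m_\zeta=\max\{m_C:\zeta_C=\zeta\}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:thin} and Weyl's law, the periodic distribution $R_g(e^{it})$
differs from $\trace(g^*e^{itA})$ by a smooth function. The singularities of this
trace are described by the theorem of Duistermaat and Guillemin
\cite[Theorem 4.5]{DG}, whose proof is unchanged by the insertion of an isometry
(compare \cite[\S2]{GUW}). They occur at the times $T$ for which $g^{-1}\Phi_T$
has fixed points on $SX$. If the fixed point set is clean, a component of
dimension $e$ contributes, modulo smooth functions,
\[
\int_0^\infty e^{is(t-T)}a(s)\,ds,
\]
where $a$ is a classical symbol of order $(e-1)/2$. (The sign convention for $T$
does not matter, by the symmetry $v\mapsto-v$.) In our case the fixed point sets
are clean, because $g^{-1}\Phi_T$ belongs to a compact group acting smoothly.
The component lying over $C$ has dimension $2m_C-1$. Taking Fourier
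coefficients, we find
\begin{equation}\label{eq:asym}
\chi_k(g)=\sum_\zeta\zeta^{-k}a_\zeta(k)+O(k^{-\infty}),
\end{equation}
where $\zeta$ runs over the distinct values of $\zeta_C$ and $a_\zeta$ is a
classical symbol of order at most $m_\zeta-1\le n-1$.

Apply $n$ times the difference operator
$\chi_k\mapsto\chi_{k+|\Pi|}-\chi_k$. By (\ref{eq:asym}), used for all $g$, the
result is a sequence of virtual characters of $\Pi$ which tends to zero. It is
therefore zero for large $k$. Hence, for large $k$,
$\chi_k(g)=\sum\zeta^{-k}P_\zeta(k)$, where $\zeta$ now runs over the
$|\Pi|$-th roots of unity and the $P_\zeta$ are polynomials. The sequences
$\zeta^{-k}$ are linearly independent. Comparison with (\ref{eq:asym}) thus
shows that $P_\zeta=0$ unless $\zeta$ is one of the $\zeta_C$, and that then
$\deg P_\zeta\le m_\zeta-1$. Summing the series proves the lemma.
\end{proof}

In particular, the poles of $R_g$ in $\CC$ are roots of unity of order exactly
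$\ord g$. The same is true of $R^0_\gamma$ and $\ord\gamma$, since $\Gamma$ acts
freely.

\subsection{The spectrum of the cover}

\begin{theorem}\label{thm:cover}
The manifold $X$ is isospectral to $S^n$, and $E_k$ is its eigenspace with
eigenvalue $k(k+n-1)$. Moreover
\begin{equation}\label{eq:anti}
R_g(1/z)=-R_g(z)\qquad\text{for }g\ne1,
\end{equation}
and for every positive integer $e$,
\begin{equation}\label{eq:orders}
\sum_{g\in\Pi,\ \ord g=e}R_g=\sum_{\gamma\in\Gamma,\ \ord\gamma=e}R^0_\gamma .
\end{equation}
\end{theorem}

\begin{proof}
Consider the distributions
\[
w_g(t)=\trace(g^*\cos tA),\qquad
\widetilde w_g(t)=\sum_k\chi_k(g)\cos(k+r)t .
\]
By Lemma \ref{lem:thin}, their difference
\[
\epsilon_g(t)=w_g(t)-\widetilde w_g(t)
=\sum_j\langle g^*\varphi_j,\varphi_j\rangle(\cos\alpha_jt-\cos\ell_jt)
\]
extends holomorphically to a strip around the real axis.

Let $g\ne1$. By finite speed of propagation, $w_g$ vanishes for
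$|t|<\min_x\dist(x,gx)$. Since $R_g$ is regular at $z=1$, we have
\begin{equation}\label{eq:eps}
\epsilon_g(t)=-\tfrac12\big(R_g(e^{it})+R_g(e^{-it})\big)
\end{equation}
for $t$ near zero. Both sides are meromorphic in the strip, so (\ref{eq:eps})
holds throughout it. Therefore $\epsilon_g$ is $2\pi$-periodic, and so is $w_g$.

The sum of all the $w_g$ is $|\Pi|$ times the trace of $\cos tA$ on $M$, which is
also $2\pi$-periodic. Hence the remaining term,
$w_1(t)=\sum_j\cos\alpha_jt$, is $2\pi$-periodic. Its Fourier transform is then
supported in $\ZZ$, which means that $\alpha_j=\ell_j$ for all $j$. So $E_k$ is
the eigenspace with eigenvalue $k(k+n-1)$, and in particular $\chi_0=1$. Also
$\epsilon_g=0$, and (\ref{eq:eps}) gives (\ref{eq:anti}).

We can now rewrite (\ref{eq:molien}) as
\[
\frac1{|\Pi|}\sum_{g\in\Pi}R_g=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}R^0_\gamma .
\]
The $R^0_\gamma$ vanish at infinity. By (\ref{eq:anti}) so do the $R_g$ with
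$g\ne1$, and hence so does $R_1$. Each of these functions is thus the sum of its
principal parts. Collecting the principal parts at the roots of unity of order
$e$, we obtain
\[
\frac1{|\Pi|}\sum_{\ord g=e}R_g=\frac1{|\Gamma|}\sum_{\ord\gamma=e}R^0_\gamma .
\]
For $e=1$, the coefficient of $z^r$ gives $|\Pi|=|\Gamma|$. This proves
(\ref{eq:orders}), whose case $e=1$ says that $X$ is isospectral to $S^n$.
\end{proof}

\section{Group actions on the first eigenspace}\label{sec:action}

In order to apply Corollary \ref{cor:cubic} we have to find out how $\Pi$ acts
on $\Sym^3E_1$. On the round sphere this space is isomorphic to $E_3\oplus E_1$,
by multiplication of functions. We do not yet know how eigenfunctions multiply
on $X$, but we will get the same isomorphism, for Sylow subgroups, by counting
zeros and poles. Fix a prime $p$ dividing $|\Pi|$.

\begin{lemma}\label{lem:count}
Let $g\ne1$ have order a power of $p$, and let $C$ run over the components of
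$\G^g$. Then $b(C)=m_C$, $\sum_Cm_C=n+1$, and
\[
R_g(z)=\frac{z^r(1-z^2)}{\prod_C(1-\zeta_Cz)^{m_C}} .
\]
\end{lemma}

\begin{proof}
We have $R_g(z)=z^r+\cdots$, so by (\ref{eq:anti}) $R_g$ has zeros of order $r$
at $0$ and at $\infty$. Since $p$ is odd, $R_g$ is regular at $z=\pm1$, and by
(\ref{eq:anti}) it vanishes there. This gives $2r+2=n+1$ zeros. A rational
function has as many poles as zeros. By Lemma \ref{lem:rational},
(\ref{eq:symp}), (\ref{eq:smith}) and Lemma \ref{lem:betti},
\[
n+1\le\#\{\text{poles of }R_g\}\le\sum_Cm_C\le\sum_Cb(C)\le b(\G)\le n+1,
\]
where poles are counted with multiplicity. So equality holds throughout. Hence
$R_g$ has no further zeros, the $\zeta_C$ are distinct, and the pole at
$\zeta_C$ has order $m_C$. The formula follows, since the set of pairs
$(\zeta_C,m_C)$ is invariant under complex conjugation.
\end{proof}

A group acting freely on a sphere contains no copy of $\ZZ_p\times\ZZ_p$
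\cite[Ch.~III]{Br}. Since $p$ is odd, the Sylow $p$-subgroups of $\Pi$ and of
$\Gamma$ are therefore cyclic.

\begin{proposition}\label{prop:sym}
Let $P$ be a Sylow $p$-subgroup of $\Pi$. Then
$\Sym^3E_1\cong E_3\oplus E_1$ as representations of $P$.
\end{proposition}

\begin{proof}
Let $g$ generate $P$. Let $V$ be the representation of $P$ on $\CC^{n+1}$ in
which $g$ has the eigenvalues $\zeta_C$, with multiplicities $m_C$. We claim
that
\begin{equation}\label{eq:linear}
R_h(z)=\frac{z^r(1-z^2)}{\det_V(1-zh)}\qquad\text{for all }h\in P.
\end{equation}
For $h=1$ this is Theorem \ref{thm:cover}. Let $h=g^j\ne1$. Each component $C$
of $\G^g$ lies in a component $C'$ of $\G^h$, and $\zeta_{C'}=\zeta_C^j$. If
$C'$ contains some $C$ then it is preserved by $g$, and (\ref{eq:smith}) and
Lemma \ref{lem:count} give
\[
\sum_{C\subset C'}m_C\le b(C')=m_{C'}.
\]
This holds trivially if $C'$ contains no $C$. Summed over $C'$, both sides give
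$n+1$, so equality holds for each $C'$. Now (\ref{eq:linear}) follows from Lemma
\ref{lem:count}, applied to $h$.

Comparing the coefficients of $z^{r+1}$ and of $z^{r+3}$ in (\ref{eq:linear}),
we see that on $P$ the character $\chi_1$ is that of $V$, and that
$\chi_3+\chi_1$ is that of $\Sym^3V$.
\end{proof}

\begin{proposition}\label{prop:invariants}
Let $P$ and $P_0$ be Sylow $p$-subgroups of $\Pi$ and $\Gamma$. Then
\[
\dim(\Sym^3E_1)^P=\dim(\Sym^3\RR^{n+1})^{P_0}.
\]
\end{proposition}

\begin{proof}
The coefficient of $z^r$ in (\ref{eq:orders}) shows that $\Pi$ and $\Gamma$ have
the same number of elements of each order. In particular $|P|=|P_0|$. For $e$
dividing $|P|$, the two groups also have the same number, $\nu$, of cyclic
subgroups of order $e$. In each group these subgroups are all conjugate, because
the Sylow subgroups are cyclic. As $R_g$ and $R_\gamma^0$ depend only on
conjugacy classes, the two sides of (\ref{eq:orders}) are $\nu$ times the
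corresponding sums over $P$ and $P_0$. Dividing by $\nu$ and summing over $e$,
\[
\frac1{|P|}\sum_{g\in P}R_g=\frac1{|P_0|}\sum_{\gamma\in P_0}R^0_\gamma .
\]
Add the coefficients of $z^{r+1}$ and $z^{r+3}$. On the left we get
$\dim(E_1\oplus E_3)^P$, and on the right $\dim(\Sym^3\RR^{n+1})^{P_0}$. Now use
Proposition \ref{prop:sym}.
\end{proof}

\section{Space forms and weighted projective spaces}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $S^n/\Gamma$ be a spherical space form of odd dimension $n\ge3$, where
$\Gamma$ is non-resonant and of odd order. Then every closed real-analytic
Riemannian manifold $M$ isospectral to $S^n/\Gamma$ has constant sectional
curvature one.
\end{theorem}

\begin{proof}
The case $n=3$ is contained in \cite{Ta}, so let $n\ge5$. By
\S\ref{sec:periodic} we may assume that $|\Pi|$ is odd. Then $X$ is isospectral
to $S^n$ and $|\Pi|=|\Gamma|$, by Theorem \ref{thm:cover}. Since $\Gamma$ is
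non-resonant, there is a prime $p$ such that a Sylow $p$-subgroup of $\Gamma$
has no non-zero invariant cubic form. By Proposition \ref{prop:invariants}, a
Sylow $p$-subgroup of $\Pi$ leaves no non-zero symmetric trilinear form on $E_1$
invariant. But the form
\[
(f_1,f_2,f_3)\mapsto\int_Xf_1f_2f_3
\]
is invariant under all isometries of $X$. It therefore vanishes, and $X$ is the
unit sphere by Corollary \ref{cor:cubic}.
\end{proof}

\subsection{Lens spaces}

If $q$ is a prime power, non-resonance can be read off directly from the
spectrum of $L(q;N_1,\ldots,N_d)$: it says that $3(n+2)$ is not an eigenvalue.

\begin{corollary}\label{cor:lens}
Let $d\ge2$, let $q\ge5$ be odd, and let $Q$ be the largest prime power dividing
$q$.
\begin{enumerate}
\item Theorem \ref{thm:main} applies to $L(q;N_1,\ldots,N_d)$ for all but a
fraction at most $d^3/\phi(Q)$ of the weights in $(\ZZ_q^\times)^d$, where
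$\phi$ is Euler's function. For fixed $d$ this fraction tends to zero as
$q\to\infty$.
\item A closed real-analytic Riemannian manifold isospectral to
$L(q;1,\ldots,1)$ is isometric to it.
\end{enumerate}
\end{corollary}

\begin{proof}
Note that $Q\ge5$, and that $Q\to\infty$ with $q$. The residues of the weights
modulo $Q$ are independent and uniformly distributed in $\ZZ_Q^\times$. Neither
$N_i$ nor $3N_i$ is divisible by $Q$. So (\ref{eq:nonres}) can fail only through
one of the $4\binom d3$ relations with three distinct indices, or one of the
$2d(d-1)$ relations $2N_i\equiv\pm N_j$ with $i\ne j$. There are fewer than
$d^3$ of these, and each holds for a fraction at most $1/\phi(Q)$ of the
weights. This proves (1).

The weights $(1,\ldots,1)$ satisfy (\ref{eq:nonres}). Hence a manifold as in (2)
is a space form $S^n/\Pi$, and $|\Pi|=q$ by comparison of volumes. From here the
result is due to Ikeda \cite{Ik}, and the argument is short. The function
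(\ref{eq:molien}) has a pole of order $d$ at $e^{2\pi i/q}$. So some element of
$\Pi$ has the eigenvalue $e^{2\pi i/q}$ with multiplicity $d$. This element
generates $\Pi$, and it is conjugate in $O(2d)$ to multiplication by
$e^{2\pi i/q}$.
\end{proof}

\subsection{Weighted projective spaces}

Let the circle act by isometries on a manifold $Y$. A function $f$ has {\em
weight} $k$ if $f(e^{it}y)=e^{ikt}f(y)$. When the action is locally free, the
spectrum in weight zero is the spectrum of the orbifold $Y/S^1$ in the sense of
\cite{GUW}. The functions of weight $k$ are then the sections of the $k$-th
power of a line bundle on this orbifold. If one can listen to a few of these
powers, analyticity is not needed and finitely many eigenvalues are enough.

\begin{theorem}\label{thm:weighted}
Let $d\ge2$, and let $N_1,\ldots,N_d$ be positive integers with
$N_i+N_j\ne N_k$ for all $i,j,k$. Let $Y$ be a smooth closed connected
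Riemannian manifold of dimension $2d-1$ with an isometric circle action. Suppose
that, in each of the weights $N_i$ and $N_i\pm N_j$, the eigenvalues of $Y$ less
than $4d$ agree, with multiplicities, with those of $S^{2d-1}$ under the action
(\ref{eq:action}). Then $Y$ is equivariantly isometric to $S^{2d-1}$. In
particular $Y/S^1$ is isometric to the weighted projective space with weights
$N_1,\ldots,N_d$.
\end{theorem}

\begin{proof}
Choose orthonormal eigenfunctions $\psi_1,\ldots,\psi_d$ on $Y$, with eigenvalue
$2d-1$ and weights $N_1,\ldots,N_d$. Their real and imaginary parts span a space
$E$ of dimension $2d$. A product of two elements of $E$ is a sum of functions of
weights $\pm N_i\pm N_j$, and none of these numbers is of the form $\pm N_k$. In
such weights the sphere has no eigenvalue in $(0,4d)$, and so neither does $Y$.
Thus Theorem \ref{thm:gap} applies, with $m=2d$, $\lambda=2d-1$ and $\mu=4d$.
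The isometry constructed in its proof can be taken to be a constant multiple of
$(\psi_1,\ldots,\psi_d)$, which is equivariant.
\end{proof}

Some information beyond the eigenvalues themselves is necessary here. In
dimension at least three, any finite initial part of the spectrum can be
prescribed on any closed connected manifold \cite{CV2}.

\subsection{Remarks on the remaining cases}

Analyticity enters the proof of Theorem \ref{thm:main} only through Lemma
\ref{lem:thin}; we have not proved the theorem for metrics which are merely
smooth. Non-resonance enters only in the last step. For an arbitrary $\Gamma$ of
odd order, \S\S\ref{sec:geodesics}--\ref{sec:wave} show that the universal cover
of $M$ is isospectral to $S^n$. By Corollary \ref{cor:cubic}, the one remaining
question, for resonant groups and for the sphere itself, is whether a manifold
isospectral to $S^n$ can have a first eigenfunction $f$ with $\int f^3\ne0$. We
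do not know the answer.

\end{document}
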